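\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\fvs}{\textsc{Feedback Vertex Set}}

\title{Feedback Vertex Set on Geometric Intersection Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of An and Oh that \fvs{} can be solved in
$2^{O(\sqrt k)}(n+m)$ time, without a geometric representation, on unit disk graphs and on intersection graphs of similarly sized fat objects in the plane. The proof replaces the objects by congruent circles with $O(k)$ crossings. It relies on just two textbook facts about treewidth, and it gives the slightly better running time $O(n+m)+2^{O(\sqrt k)}$.
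We require the objects to be connected. The original statement omits this requirement, and we show that without it the theorem would contradict the exponential-time hypothesis.
\end{abstract}

\section{Introduction}

A \emph{feedback vertex set} of an undirected graph is a set of vertices whose deletion leaves a forest. In the \fvs{} problem, we are given a graph with $n$ vertices and $m$ edges and an integer $k$, and we look for such a set of size at most $k$. On general graphs, the exponential-time hypothesis (ETH) rules out a running time of $2^{o(k)}n^{O(1)}$~\cite{book}. On planar graphs, $2^{O(\sqrt k)}n^{O(1)}$ time suffices, because a \textbf{yes}-instance has treewidth $O(\sqrt k)$~\cite{dfht}.

This paper is about intersection graphs of similarly sized fat objects in the plane, of which unit disk graphs are the main example. Here a \textbf{yes}-instance may contain a clique on $k+2$ vertices, so the planar argument does not apply directly.

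\paragraph{Previous Work.}
For unit disk graphs, Fomin et al.~\cite{flpsz} obtained the running time $2^{O(\sqrt k\log k)}n^{O(1)}$. De Berg et al.~\cite{deberg} solved the problem on similarly sized fat objects in $2^{O(\sqrt n)}$ time, and showed that $2^{o(\sqrt n)}$ is impossible under ETH. An and Oh~\cite{anoh} then reached the tight bound $2^{O(\sqrt k)}(n+m)$. Later algorithms cover larger classes at the price of a larger exponent~\cite{aco,berthe}. A recent one runs in $2^{\widetilde O(k^{2/3})}n^{O(1)}$ time on every class that excludes an induced minor~\cite{lpsxz}. We know of no other proof of the tight bound.

Most of the work in~\cite{anoh} goes into bounding a weighted treewidth. That argument compares the graph with a Delaunay triangulation by means of a spanner theorem, contracts both graphs along two partitions, and transfers weighted planar separators~\cite{djidjev} from one to the other. It then builds a decomposition recursively and reinserts the paths of degree-two vertices in four cases.

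\paragraph{Our Result.}
We reprove the theorem of An and Oh, with running time $O(n+m)+2^{O(\sqrt k)}$ (Theorem~\ref{thm:main}), using none of the steps just listed. A group of $s$ nearby objects is represented by $\lceil\sqrt s\,\rceil$ almost coincident circles. These cross $O(s)$ times, so the whole arrangement is an \emph{unweighted} planar graph with $O(k)$ vertices. Its treewidth is $O(\sqrt k)$, and the required decomposition can be read off from this. Everything except Facts~\ref{fact:planar} and~\ref{fact:approx} is proved here, including the dynamic programming.

One hypothesis needs a comment. A footnote in the arXiv version of~\cite{anoh} allows disconnected objects. We do not prove the theorem in that generality, and unless ETH fails nobody can: Appendix~\ref{app} excludes even $2^{o(k)}n^{O(1)}$ time in that case. We keep every other feature of the statement. In particular, the objects need not be convex or of bounded complexity, and the algorithm sees only the graph.

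Several ingredients come from earlier work. The plan of counting the vertices of degree at least three is that of An and Oh, and a kernel with $O(k)$ vertices was already known for graphs with no large induced star~\cite{flmps}. The greedy partition and the blowup are due to de Berg et al.~\cite{deberg}. Bounding the treewidth of a family of curves by its number of crossings is standard; see~\cite[Theorem~25]{djmnw}. The dynamic programming is the rank-based approach~\cite{bckn} in the language of representative families~\cite{flps}. Our contribution is the circle model of Section~\ref{sec:width} and its treatment of long paths. Its conclusion could also be derived from the much deeper $O(\sqrt m)$ separator theorem for string graphs, claimed by Lee~\cite{lee} and recently proved by Davies et al.~\cite{drsw}. We do not use that theorem.

\section{Preliminaries}

A set of vertices is \emph{acyclic} in a graph if it induces a forest. Thus the acyclic sets are the complements of the feedback vertex sets.

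\subsection{Geometric Intersection Graphs}

Fix constants $0<\alpha\le 1\le\gamma$. An \emph{object} is a subset of the plane. It is \emph{fat} if it contains a disk and is contained in a disk, where the ratio of the two radii is at least $\alpha$. Objects are \emph{similarly sized} if their diameters differ by a factor of at most $\gamma$. We call an object \emph{connected} if any two of its points lie in a compact connected subset of it. This covers all path-connected objects and all closed objects that are topologically connected.

Until the appendix, $G=(V,E)$ is the intersection graph of a family of connected, similarly sized fat objects, and we identify each vertex with its object. We scale so that every object has diameter at most $1$ and contains a disk of radius $\rho=\alpha/(2\gamma)$. Let $c=\lceil 64/\rho^2\rceil$.

\begin{observation}\label{obs}
A disk of radius $7$ meets at most $c$ objects of an independent set of $G$, and at most $2c$ objects of an acyclic set of $G$. In particular, an acyclic set has at most $2c$ vertices in the closed neighborhood of any vertex.
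\end{observation}
\begin{proof}
Objects that meet the disk lie in the concentric disk of radius $8$. If they are pairwise disjoint, there are at most $c$ of them by comparing areas. An acyclic set is the union of two independent sets. Finally, $v$ and all its neighbors meet the disk of radius $1$ around any point of $v$.
\end{proof}

\subsection{Tree Decomposition}

A \emph{tree decomposition} $(T,\beta)$ of a graph assigns a \emph{bag} $\beta(t)$ of vertices to each node $t$ of a tree $T$. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{width} is the largest bag size minus one, and the \emph{treewidth} of the graph is the least possible width. As usual, every clique lies in some bag, and the nodes whose bags meet a given connected subgraph form a subtree. We use two standard results, both of which can be found in~\cite[Chapter~7]{book}.

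\begin{fact}[\cite{lt}]\label{fact:planar}
A planar graph with $N$ vertices has treewidth $O(\sqrt N)$.
\end{fact}

\begin{fact}[\cite{rs}]\label{fact:approx}
Given a graph with $N$ vertices and treewidth $w$, one can compute a tree decomposition of width at most $4w+4$ in $2^{O(w)}N^{O(1)}$ time.
\end{fact}

\subsection{Kernel, Partition and Blowup}

We say that $G$ is \emph{reduced} if every vertex has degree at least two and no component is a cycle. Suppose that $G$ is reduced, and let $U$ be the set of its vertices of degree at least three. The components of $G-U$ are paths, which we call \emph{chains}. In each chain with at least three vertices, delete the inner vertices and join the two ends by a new edge, called a \emph{long edge}. The resulting graph $K$ is the \emph{kernel} of $G$. Its vertices are those of $U$ and the ends of the chains.

We partition $V(K)$ into \emph{classes}, each with a \emph{leader}. Take a maximal independent set $I$ of $G[U]$, and assign every vertex of $U\setminus I$ to one of its neighbors in $I$. Each vertex of $I$ is the leader of a class consisting of itself and the vertices assigned to it. Each vertex of $V(K)\setminus U$ forms a class by itself and is its leader.

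Let $w_P=\lceil\sqrt{|P|}\,\rceil$ for a class $P$. The \emph{blowup} $B$ is the graph that has a clique $B_P$ of $w_P$ new vertices for each class $P$, with all edges between $B_P$ and $B_{P'}$ whenever $K$ has an edge between $P$ and $P'$. For a class $P=\{a\}$, we also write $a$ for the only vertex of $B_P$. None of these constructions uses the geometry.

\subsection{Overview of Our Algorithm}

The algorithm reduces $G$ and computes the kernel, which has $O(k)$ vertices for a \textbf{yes}-instance (Section~\ref{sec:yes}). The blowup then has treewidth $O(\sqrt k)$ (Section~\ref{sec:width}). This gives a tree decomposition of the kernel whose bags may be large, but have only $2^{O(\sqrt k)}$ acyclic subsets each (Section~\ref{sec:compute}). Such a decomposition is all that the dynamic programming needs (Section~\ref{sec:dp}).

\section{Tree Decomposition of the Kernel}

In this section, $G$ is reduced and $N=|V(K)|$. Our goal is the following theorem.

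\begin{theorem}\label{thm:td}
Given $K$ and $U$, one can compute in $2^{O(\sqrt N)}$ time a tree decomposition of $K$ in which every bag has $2^{O(\sqrt N)}$ subsets that are acyclic in $K$.
\end{theorem}

\subsection{Treewidth of the Blowup}\label{sec:width}

We show that $B$ has treewidth $O(\sqrt N)$. The drawing below serves only the analysis, and the algorithm never constructs it.

\paragraph{Circles.}
For each class $P$, fix a point $z_P$ in its leader. Every object of $P$ lies within distance $2$ of $z_P$. For each $x\in B_P$, draw a circle $C_x$ of radius $3$ whose center is within distance $1/2$ of $z_P$. Choose the centers generically, so that they are distinct and no point lies on three circles.

Let $x\in B_P$ and $y\in B_{P'}$. If $P=P'$, or if an edge of $G$ joins $P$ and $P'$, then $\|z_P-z_{P'}\|\le4$. The two centers are then at distance at most $5$, so $C_x$ meets $C_y$. Hence the circles represent all edges of $B$, except possibly the long edges.

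Call a point an \emph{anchor} if it lies on two circles, and declare one more point on each circle to be an anchor.

\begin{lemma}\label{lem:anchors}
There are $O(N)$ anchors.
\end{lemma}
\begin{proof}
Write $P\sim P'$ if $\|z_P-z_{P'}\|\le7$. A circle of $P$ can meet a circle of $P'$ only if $P\sim P'$. Every leader lies in the independent set $I$ or in the acyclic set $V\setminus U$. By Observation~\ref{obs}, each $P$ therefore has at most $3c$ classes $P'\sim P$, itself included. Two circles share at most two points, and $w_Pw_{P'}\le (w_P^2+w_{P'}^2)/2$. Summing over ordered pairs, the number of anchors is at most
\[
\sum_P w_P+\sum_{P\sim P'}w_Pw_{P'}\;\le\;(1+3c)\sum_P w_P^2\;\le\;4(1+3c)N. \qedhere
\]
\end{proof}

\paragraph{Arcs.}
Consider each long edge $ab$ for which $C_a$ and $C_b$ do not meet. Since the objects are connected, the union of the objects of its chain contains a compact connected set through $z_{\{a\}}$ and $z_{\{b\}}$. (This is our only use of connectedness.) Objects of different chains are disjoint, so these compact sets have pairwise disjoint open $\varepsilon$-neighborhoods for some $0<\varepsilon\le1$. Each neighborhood is connected, so it contains a simple polygonal \emph{arc} from $z_{\{a\}}$ to $z_{\{b\}}$. The congruent circles $C_a$ and $C_b$ bound disjoint disks, with one end of the arc in each. Thus the arc meets both circles.

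Give this arc to $a$, and let $R_a$ be the union of $C_a$ and the arc. For every vertex $x$ of $B$ that receives no arc, let $R_x=C_x$. Now each $R_x$ is connected, and $R_x$ meets $R_y$ for every edge $xy$ of $B$.

\begin{lemma}\label{lem:arcs}
Each circle meets at most $c$ arcs.
\end{lemma}
\begin{proof}
If an arc meets a circle of $P$, then some object of its chain meets the disk of radius $3+\frac12+1<7$ around $z_P$. Objects of different chains are disjoint, so Observation~\ref{obs} applies.
\end{proof}

\paragraph{The planar graph $H$.}
An arc may cross the same circle very many times. We dispose of these crossings by contracting them.

Form a plane multigraph whose vertices are the anchors and the finitely many points where an arc meets a circle. Its edges are the pieces of circles and arcs between consecutive vertices. A vertex that is not an anchor lies on exactly one circle. Contract it along that circle into the next anchor in clockwise order, and discard loops and parallel edges. The result is a planar graph $H$ whose vertices are the anchors.

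For a vertex $x$ of $B$, let $H_x\subseteq V(H)$ be the image, under the contraction, of the set of vertices on $R_x$. Then $H_x$ is nonempty and connected in $H$, and $H_x\cap H_y\ne\emptyset$ for every edge $xy$ of $B$.

\begin{lemma}\label{lem:tw}
The blowup $B$ has treewidth $O(\sqrt N)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:anchors} and Fact~\ref{fact:planar}, $H$ has a tree decomposition of width $O(\sqrt N)$. Replace each bag by the set of all $x\in V(B)$ such that $H_x$ meets it. By the properties of the sets $H_x$ just stated, this is a tree decomposition of $B$.

It remains to bound the bags. An anchor $p$ lies on at most two circles, and absorbs only vertices of those circles. So if $p\in H_x$, then either $C_x$ is one of those circles, or $x$ has an arc that meets one of them. By Lemma~\ref{lem:arcs}, this holds for at most $2+2c$ vertices $x$. Hence each bag grows by a factor of at most $2+2c$.
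\end{proof}

\subsection{Computing a Tree Decomposition with Few Acyclic Sets}\label{sec:compute}

\begin{proof}[Proof of Theorem~\ref{thm:td}]
Construct $B$, which has at most $N$ vertices. By Lemma~\ref{lem:tw} and Fact~\ref{fact:approx}, in $2^{O(\sqrt N)}$ time we find a tree decomposition $(T,\beta')$ of $B$ whose bags have size at most $W=O(\sqrt N)$. Let $\beta(t)$ be the union of the classes $P$ with $B_P\subseteq\beta'(t)$.

The nodes $t$ with $B_P\subseteq\beta'(t)$ form an intersection of subtrees, which is nonempty because $B_P$ is a clique. If an edge of $K$ joins $P$ and $P'$, then $B_P\cup B_{P'}$ is a clique and lies in some bag. Thus $(T,\beta)$ is a tree decomposition of $K$.

Each class $P$ lies in the closed neighborhood of its leader, and $K[P]=G[P]$. By Observation~\ref{obs}, an acyclic set of $K$ has at most $2c$ vertices in $P$. So it meets $P$ in one of at most $(|P|+1)^{2c}\le(w_P^2+1)^{2c}\le2^{4cw_P}$ ways. The numbers $w_P$ of the classes in $\beta(t)$ sum to at most $W$, and hence $\beta(t)$ has at most $2^{4cW}$ acyclic subsets.
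\end{proof}

\section{Computing a Feedback Vertex Set}

We now bound the kernel in terms of $k$, and then solve the problem on the decomposition of Theorem~\ref{thm:td}.

\subsection{Size of the Kernel for a Yes-Instance}\label{sec:yes}

\begin{lemma}\label{lem:kernel}
If $G$ is reduced and has a feedback vertex set $X$ of size at most $k$, then its kernel has at most $(2c+1)^2k$ vertices.
\end{lemma}
\begin{proof}
The forest induced by $F=V\setminus X$ has at most $|F|$ edges. By Observation~\ref{obs}, at most $2ck$ edges join $X$ and $F$. Since all degrees are at least two,
\[
|U\cap F|\;\le\;\sum_{v\in F}(\deg v-2)\;\le\;2|F|+2ck-2|F|\;=\;2ck .
\]
So $|U|\le(2c+1)k$. Every end of a chain has a neighbor in $U$, and each vertex of $U$ has at most $2c$ neighbors in the acyclic set $V\setminus U$. Hence $|V(K)|\le(2c+1)|U|$.
\end{proof}

\subsection{Dynamic Programming}\label{sec:dp}

The next two lemmas hold for any graph $K$ with $N$ vertices, and ``acyclic'' refers to $K$. Let $(T,\beta)$ be a tree decomposition of $K$ in which every bag has at most $M$ acyclic subsets. Subsets of acyclic sets are acyclic. Therefore $2^{|S|}\le M$ for every acyclic subset $S$ of a bag, and these sets $S$ can be listed in $(MN)^{O(1)}$ time by adding one vertex at a time. Root $T$, and duplicate nodes so that each has at most two children. Let $V_t$ be the union of the bags in the subtree rooted at $t$.

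\begin{lemma}\label{lem:prune}
Given a family $\mathcal F$ of acyclic subsets of $V_t$, one can find in $(|\mathcal F|MN)^{O(1)}$ time a subfamily $\mathcal F'$ of size at most $M^2$ with the following property. Whenever $F\in\mathcal F$, $Y\subseteq V(K)\setminus V_t$ and $F\cup Y$ is acyclic, there is an $F'\in\mathcal F'$ such that $F'\cap\beta(t)=F\cap\beta(t)$, $|F'|\ge|F|$, and $F'\cup Y$ is acyclic.
\end{lemma}
\begin{proof}
We work with polynomials over $\mathrm{GF}(2)$ in variables $x_v$, $v\in V(K)$, modulo the relations $x_v^2=0$. For a set $A$ of pairs of vertices, let $\pi(A)=\prod_{uv\in A}(x_u+x_v)$. Then $\pi(A)\neq0$ if and only if $A$ is a forest. Indeed, on a cycle one factor is the sum of the others, and each factor squares to zero. In a rooted forest, the product of the variables of the non-root vertices occurs exactly once in the expansion.

Treat each of the at most $M$ possible values $S$ of $F\cap\beta(t)$ separately. For each $F\in\mathcal F$ with this value, choose a forest $A_F$ on the vertex set $S$ that connects the same pairs of $S$ as $K[F]$ does. The polynomials $\pi(A_F)$ lie in a vector space of dimension $2^{|S|}\le M$. Scan the sets $F$ from largest to smallest, and keep $F$ if $\pi(A_F)$ is not in the span of the polynomials of the sets already kept. At most $M$ sets are kept. Moreover, every $\pi(A_F)$ is a sum of polynomials $\pi(A_{F'})$ of kept sets with $|F'|\ge|F|$.

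Given $Y$, let $A_Y$ be the set of edges of $K[S\cup Y]$ with an end in $Y$. All neighbors of $Y$ in $V_t$ lie in $\beta(t)$, so $K[F\cup Y]$ consists of the forest $K[F]$ and the edges $A_Y$, which touch $F$ only in $S$. It follows that $F\cup Y$ is acyclic if and only if $A_F\cup A_Y$ is a forest, that is, if and only if $\pi(A_F)\pi(A_Y)\ne0$. If this product is nonzero, then so is $\pi(A_{F'})\pi(A_Y)$ for one of the summands above. That $F'$ is as required.
\end{proof}

\begin{lemma}\label{lem:dp}
A largest acyclic set of $K$ can be computed in $(MN)^{O(1)}|V(T)|$ time.
\end{lemma}
\begin{proof}
From the leaves up, we compute a family $\mathcal R_t$ of at most $M^2$ acyclic subsets of $V_t$ such that:
\begin{itemize}
\item[$(*)$] every acyclic set $Z$ of $K$ can be changed inside $V_t\setminus\beta(t)$ into an acyclic set $Z'$ with $|Z'|\ge|Z|$ and $Z'\cap V_t\in\mathcal R_t$.
\end{itemize}
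At a node $t$, form all unions of an acyclic subset of $\beta(t)$ with one member of $\mathcal R_s$ for each child $s$. Let $\mathcal F$ consist of those unions that are acyclic, so $|\mathcal F|\le M^5$. Let $\mathcal R_t$ be the subfamily given by Lemma~\ref{lem:prune}.

To verify $(*)$, take $Z$ and apply $(*)$ to the children in turn. The change for a child $s$ happens inside $V_s\setminus\beta(s)$. This set is disjoint from $\beta(t)$, and from $V_{s'}$ for the other child $s'$, so the changes do not interfere. Afterwards $Z\cap V_t\in\mathcal F$, and Lemma~\ref{lem:prune} with $Y=Z\setminus V_t$ gives $Z'$. At the root $r$ we have $V_r=V(K)$, so a largest member of $\mathcal R_r$ is a largest acyclic set.
\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be an intersection graph of connected, similarly sized fat objects in the plane, given without a geometric representation. In $O(n+m)+2^{O(\sqrt k)}$ time, and hence in $2^{O(\sqrt k)}(n+m)$ time, one can find a feedback vertex set of $G$ of size at most $k$ or report that none exists.
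\end{theorem}
\begin{proof}
Repeatedly delete vertices of degree at most one. Then, for each component that is a cycle, put one of its vertices into the solution, delete the component, and decrease $k$ by one. The remaining graph $G$ is reduced. Compute its kernel $K$. All this takes $O(n+m)$ time. Reject if $k<0$ or $|V(K)|>(2c+1)^2k$, which is correct by Lemma~\ref{lem:kernel}. Otherwise, Theorem~\ref{thm:td} and Lemma~\ref{lem:dp} give a minimum feedback vertex set $X$ of $K$ in $2^{O(\sqrt k)}$ time.

Since $G$ is a subdivision of $K$, the set $X$ is a feedback vertex set of $G$. It is also a minimum one, because in any feedback vertex set of $G$ an inner vertex of a chain can be replaced by an end of that chain. If $|X|\le k$, we return $X$ together with the vertices chosen earlier. Otherwise we reject.
\end{proof}

\appendix
\section{Disconnected Objects}\label{app}

This appendix is not needed for Theorem~\ref{thm:main}. It shows that connectedness cannot be dropped, because chains of disconnected objects can cross without intersecting. We use the known fact that, under ETH, \textsc{Vertex Cover} has no $2^{o(N)}$-time algorithm on graphs with $N$ vertices and maximum degree three~\cite{ipz,js}.

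\begin{proposition}
Let $\alpha=1/20$ and $\gamma=20$, and allow disconnected objects. Unless ETH fails, \fvs{} on intersection graphs of similarly sized fat objects in the plane has no $2^{o(k)}n^{O(1)}$-time algorithm.
\end{proposition}
\begin{proof}
Let $J$ be a graph of maximum degree three on $\{1,\dots,N\}$, and place vertex $i$ at the point $(i,i)$. Replace each edge $ij$ with $i<j$ by two parallel paths. Both run horizontally from $(i,i)$ to $(j,i)$ and then vertically to $(j,j)$, and each gets its own new vertex at every intermediate lattice point. The resulting graph $G$ has $O(N^2)$ vertices. It is a subdivision of $J$ with all edges doubled, so its minimum feedback vertex set has the same size as a minimum vertex cover of $J$.

Each row contains horizontal parts of at most six paths, and each column contains vertical parts of at most six. Hence at most $13$ vertices are placed at any lattice point. Give them disjoint disks of radius $1/10$ inside the open unit square centered at that point. For each edge $uv$ of $G$, choose a new point in the square of $u$, outside all the disks, and add it to the objects of both $u$ and $v$.

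The intersection graph of these objects is $G$. Adjacent vertices are placed at distance $1$, so each object lies in a disk of radius $2$. It also contains a disk of radius $1/10$, and so the objects are fat and similarly sized. Since we may assume $k\le N$, a $2^{o(k)}n^{O(1)}$-time algorithm would solve \textsc{Vertex Cover} on $J$ in $2^{o(N)}$ time.
\end{proof}

\end{document}
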